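\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Ln{\mathcal{L}^n}
\newcommand\Hn{\mathcal{H}^{n-1}}
\newcommand\calE{\mathcal{E}}
\newcommand\calB{\mathcal{B}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf{1}}
\newcommand\tr{\mathrm{tr}\,}
\newcommand\dist{\mathrm{dist}}
\newcommand\ol{\overline}
\newcommand\Wp{W^{1,p}(\R^n;\R^n)}
\newcommand\res{\mathop{\hbox{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large Integral representation for functionals\\[1mm]
defined on $SBD^p$ without growth conditions}\\[5mm]
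Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.85\textwidth}
We describe the structure of every finite, local, lower semicontinuous functional on $SBD^p$ or $GSBD^p$ which is a measure in the set variable, for $n\ge2$ and $1<p<\infty$. No growth condition is assumed. The functional is the sum of a volume integral, a surface integral, a fixed measure, and a term of order zero. The last two terms vanish if and only if the energy of each Sobolev function is absolutely continuous with respect to the Lebesgue measure. An example shows that the term of order zero need not be an integral with respect to a fixed finite measure. We also show that locality on open sets implies locality on Borel sets.
\end{minipage}
\end{center}

\section{Introduction}

Limits of variational problems are often first obtained in abstract form. The compactness theory of $\Gamma$-convergence \cite{DMbook} produces a functional $F(u,B)$ which is a measure in the set $B$, and is local and lower semicontinuous in the function $u$. An integral representation theorem then recovers energy densities from these properties. The usual statements also require $F$ to be bounded from above and from below, on every set, by a model energy. This paper is concerned with removing that requirement.

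Representation theorems under growth conditions were proved on Sobolev spaces in \cite{BuDM} and on $SBV$ in \cite{BCP}, among many other works. The global method of Bouchitt\'e, Fonseca, Leoni and Mascarenhas \cite{BFM,BFLM} treats these settings in a unified way. In linearized elasticity, the case of linear growth was studied in \cite{ET,CFV}. Conti, Focardi and Iurlano \cite[Theorem 1.1]{CFI} obtained the representation on $SBD^p$ in the plane. Crismale, Friedrich and Solombrino \cite{CFS} extended it to every dimension and to $GSBD^p$, using the Korn inequality of Cagnetti, Chambolle and Scardia \cite{CCS}. Later work covers variable exponents and Orlicz growth in $GSBV$ \cite{SSS,ARS}, and further energies on $BD$ and on structured deformations \cite{DD,FMZ,DF}. Each of these results assumes growth conditions adapted to its setting.

Let $\Omega\subset\R^n$ be bounded and open, $n\ge2$, and $p\in(1,\infty)$. We treat two cases at once:
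\begin{align*}
&X=SBD^p(\Omega)\ \text{ with $L^1$ convergence}, &&\kappa:=1,\\
&X=GSBD^p(\Omega)\ \text{ with convergence in measure}, &&\kappa:=0.
\end{align*}
The model energy is
\[
\calE(u,B):=\int_B|e(u)|^p\,dx+\int_{B\cap J_u}(1+\kappa|[u]|)\,d\Hn .
\]
The representation theorems of \cite{CFI,CFS} assume that
\begin{equation}\label{e:growth}
c\,\calE(u,B)\le F(u,B)\le C\big(\Ln(B)+\calE(u,B)\big)
\end{equation}
for all $u\in X$ and all $B$ in the Borel $\sigma$-algebra $\calB(\Omega)$. Lower bounds can be weakened by perturbing $F$, as observed in \cite{CFI}. The upper bound, instead, is used in every gluing argument there. We replace \eqref{e:growth} by a condition which is also necessary.

\begin{theorem}\label{t:main}
Let $F:X\times\calB(\Omega)\to[0,\infty)$ have the following properties:
\begin{enumerate}
\item[(i)] for each $u\in X$, the set function $F(u,\cdot)$ is a measure;
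\item[(ii)] $F(\cdot,\Omega)$ is lower semicontinuous on $X$;
\item[(iii)] $F(u,A)=F(v,A)$ whenever $A\subset\Omega$ is open and $u=v$ a.e.\ in $A$.
\end{enumerate}
Then $F$ coincides with a functional of the form
\begin{equation}\label{e:I}
I_{f,g}(u,B):=\int_Bf(x,u,\nabla u)\,dx+\int_{B\cap J_u}g(x,u^+,u^-,\nu_u)\,d\Hn,
\end{equation}
with Borel functions $f:\Omega\times\R^n\times\R^{n\times n}\to[0,\infty)$ and $g:\Omega\times\R^n\times\R^n\times S^{n-1}\to[0,\infty)$, if and only if
\begin{equation}\label{e:ac}
F(v,\cdot)\ll\Ln\qquad\text{for every }v\in\Wp .
\end{equation}
\end{theorem}

Since \eqref{e:growth} implies \eqref{e:ac}, this contains the representations of \cite{CFI,CFS} on $SBD^p$ and $GSBD^p$. Condition \eqref{e:ac} involves no function with jumps, and lower semicontinuity is needed only on the whole of $\Omega$.

One can also describe $F$ when \eqref{e:ac} is dropped. We write $C_u$ for the set of points where $u$ has a finite approximate limit $\tilde u(x)$, and $G_u:=\{(x,\tilde u(x)):x\in C_u\}$ for the graph of $\tilde u$. A measure is called \emph{diffuse} if it vanishes on all $\Hn$-negligible Borel sets.

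\begin{theorem}\label{t:structure}
Let $F:X\times\calB(\Omega)\to[0,\infty)$ satisfy (i)--(iii).
\begin{enumerate}
\item[(a)] There are $f,g$ as above, a finite Borel measure $\sigma$ concentrated on an $\Hn$-negligible subset of $\Omega$, and a Borel measure $\Lambda$ on $\Omega\times\R^n$ such that, for all $u$ and $B$,
\begin{equation}\label{e:structure}
F(u,B)=I_{f,g}(u,B)+\sigma(B)+\Lambda\big(G_u\cap(B\times\R^n)\big).
\end{equation}
As a measure in $B$, the last term is diffuse and singular with respect to $\Ln$, and it vanishes on $J_u$.
\item[(b)] Let $\mu$ be a finite diffuse measure on $\Omega$, singular with respect to $\Ln$. Then $F(v,\cdot)\ll\Ln+\mu$ for all $v\in\Wp$ if and only if there is a Borel function $h:\Omega\times\R^n\to[0,\infty)$ such that, for all $u$ and $B$,
\begin{equation}\label{e:h}
F(u,B)=I_{f,g}(u,B)+\int_{B\setminus J_u}h(x,\tilde u)\,d\mu .
\end{equation}
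\end{enumerate}
\end{theorem}

For monotone functionals on Sobolev spaces \cite{DM83}, and for convex ones on $BV$ \cite{BoDM}, the representation involves a finite measure independent of $u$. One might therefore expect that $F-\sigma$ always has the form \eqref{e:h} for some $\mu$. Proposition \ref{p:example} shows that this is false, even if the upper bound in \eqref{e:growth} holds for $B=\Omega$. The assumption that $F$ is finite cannot be dropped either (Remark \ref{r:infinite}).

The proofs rest on one observation. Gluing two functions creates a transition layer, whose energy is normally estimated by \eqref{e:growth}. We arrange instead that the layers of a whole sequence of gluings are disjoint and belong to a \emph{single} function $z\in X$. Their energies are then summable, because $F(z,\Omega)<\infty$, and so they tend to zero. This is a gliding hump argument, of the kind classically used for superposition operators \cite{Kr}. In Section \ref{s:rep} we combine it with the covering argument of \cite{BFM,BFLM}. The densities are given by the cell formulas \eqref{e:f}, \eqref{e:g} and \eqref{e:hdef}, in which closeness to a model function replaces the usual Dirichlet condition.

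The same observation yields the following result, which is proved in Section \ref{s:loc}. Together with the approximation of Section \ref{s:approx}, it reduces the problem to piecewise Sobolev functions.

\begin{theorem}\label{t:local}
Let $F:X\times\calB(\Omega)\to[0,\infty)$ satisfy (i)--(iii), and let $u,v\in X$. If $u-v$ has approximate limit $0$ at $\Hn$-a.e.\ point of $B\in\calB(\Omega)$, then $F(u,B)=F(v,B)$.
\end{theorem}

On Sobolev spaces, the passage from open to Borel sets under an upper growth bound goes back to Buttazzo and Dal Maso \cite{BuDM}. The use of locality on Borel sets and of Lusin-type theorems to characterize integral functionals is due to Alberti \cite{Alb}.

\section{Approximation by Sobolev functions}\label{s:approx}

We refer to \cite{AFP,ACD,DM13} for $BV$, $BD$ and $GBD$ functions. Approximate limits, including those which define $J_u$, are understood in measure. For $BD$ functions, using $L^1$ averages instead changes $J_u$ only by an $\Hn$-negligible set. We write $\partial^*\omega$ for the essential boundary of $\omega\subset\R^n$, $P(\omega)$ for its perimeter in $\R^n$, and $P(\omega,\cdot)$ for the perimeter measure. Functions on $\R^n$ are identified with their restrictions to $\Omega$.

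The space $X$ is linear and $\calE(u+v,\cdot)\le2^{p-1}(\calE(u,\cdot)+\calE(v,\cdot))$. If $Q\subset\Omega$ is a closed cube with side $\ell$ and interior $Q^\circ$, and $u\in X$, then $u\one_Q\in X$ and
\begin{equation}\label{e:cut}
\calE(u\one_Q,\Omega)\le\calE(u,Q^\circ)+\int_{\partial Q\cap\{\tr u\ne0\}}(1+\kappa|\tr u|)\,d\Hn,
\end{equation}
where $\tr u$ is the inner trace. If $\kappa=1$, the Poincar\'e and trace inequalities in $BD$ \cite{Tem} give an infinitesimal rigid motion $a_Q$ such that
\begin{equation}\label{e:poinc}
\frac1\ell\int_Q|u-a_Q|\,dx+\int_{\partial Q}|\tr u-a_Q|\,d\Hn\le C|Eu|(Q^\circ).
\end{equation}
Moreover,
\begin{equation}\label{e:poinc0}
\|u\|_{L^1(\Omega)}\le C|Eu|(\Omega)\qquad\text{if $u\in BD(\Omega)$ has compact support.}
\end{equation}

\begin{lemma}\label{l:sum}
Suppose that $\zeta_j\in X$ vanish outside pairwise disjoint compact subsets of $\Omega$, and that $\sum_j\calE(\zeta_j,\Omega)<\infty$. Then $\zeta:=\sum_j\zeta_j\in X$.
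\end{lemma}
\begin{proof}
Let $\kappa=1$. The supports are disjoint, so H\"older's inequality gives $\sum_j|E\zeta_j|(\Omega)<\infty$. By \eqref{e:poinc0} the series converges in the norm of $BD$. Hence $E\zeta=\sum_jE\zeta_j$, and $\zeta\in SBD^p(\Omega)$.

Let $\kappa=0$. The partial sums have bounded energy $\calE$, converge a.e.\ to $\zeta$, and are dominated by $|\zeta|$. There is an increasing continuous function $\Psi\ge0$ with $\Psi(t)\to\infty$ as $t\to\infty$ and $\Psi(|\zeta|)\in L^1(\Omega)$. The compactness and lower semicontinuity theorem \cite[Theorem 11.3]{DM13} therefore applies, and gives $\zeta\in GSBD^p(\Omega)$.
\end{proof}

We use the following result from \cite[Theorem 4.1 and Remark 4.2]{CCS}, in the form recorded in \cite[Theorem 3.3 and Remark 3.4]{CFS}. The planar case originates in \cite{CFI}.

\begin{theorem}\label{t:ccs}
Let $D\subset\R^n$ be a bounded Lipschitz domain. For every $u\in GSBD^p(D)$ there are $\omega\subset D$ and $v\in W^{1,p}(D;\R^n)$ such that $u=v$ a.e.\ in $D\setminus\omega$ and $P(\omega)\le c\,\Hn(J_u)$. The constant $c=c(D,p)$ is invariant under translations and dilations of $D$. It can be chosen uniformly for Lipschitz domains which are uniformly bi-Lipschitz images of a fixed one.
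\end{theorem}

A \emph{triple} is $V=(v^+,v^-,\psi)$, where $v^\pm\in\Wp$, $\psi\in C^1(\R^n)$, and $\nabla\psi$ never vanishes. We set
\[
\Gamma_V:=\{\psi=0\},\qquad w_V:=v^+\one_{\{\psi>0\}}+v^-\one_{\{\psi\le0\}}\in X .
\]
Recall that $\Hn$-a.e.\ point is a Lebesgue point of a given Sobolev function \cite{EG}.

\begin{proposition}\label{p:lusin}
Let $u\in X$.
\begin{enumerate}
\item[(a)] Let $\lambda$ be a finite diffuse measure on $\Omega$. Then $\lambda$-almost all of $\Omega\setminus J_u$ is covered by countably many compact sets $K$ with the following property. There are $v\in\Wp$, an open set $U$ with $K\subset U\subset\Omega$, and a set $\omega$ of finite perimeter, such that $u=v$ a.e.\ in $U\setminus\omega$, all points of $K$ are Lebesgue points of $v$, and
\begin{equation}\label{e:unif}
\lim_{r\to0}\,\sup_{x\in K}\,r^{-n}\Ln(\omega\cap B_r(x))=0 .
\end{equation}
In particular, $K\subset C_u$ and $\tilde u=\tilde v$ on $K$.
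\item[(b)] $\Hn$-almost all of $J_u$ is covered by countably many Borel sets $K\subset J_u$ with the following property. There is a triple $V$ such that $K\subset\Gamma_V$ and $u-w_V$ has approximate limit $0$ at each point of $K$.
\end{enumerate}
\end{proposition}
\begin{proof}
By exhaustion, it suffices in both cases to find such a set $K$, of positive measure, inside any given Borel set $B$ of positive measure.

(a) Let $B\subset\Omega\setminus J_u$. The upper $(n-1)$-density of $\lambda$ is finite $\Hn$-a.e.\ \cite[Theorem 2.56]{AFP}, hence $\lambda$-a.e. After shrinking $B$, we may thus assume that $\lambda_0:=\lambda\res B$ satisfies $\lambda_0(B_r(x))\le Mr^{n-1}$ for all $x$ and $r$.

For a bounded set $\omega$ of finite perimeter, let $\omega^1$ be its set of points of density one. We claim that
\begin{equation}\label{e:box}
\lambda_0(\omega^1\cup\partial^*\omega)\le CM\,P(\omega).
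\end{equation}
Indeed, $\lambda_0(\partial^*\omega)\le CM\Hn(\partial^*\omega)=CMP(\omega)$. Each $x\in\omega^1$ is the center of a ball $B_r(x)$ of which $\omega$ fills exactly one half. The relative isoperimetric inequality gives $r^{n-1}\le CP(\omega,B_r(x))$, and Vitali's $5r$-covering lemma concludes the proof of \eqref{e:box}.

The measures $\lambda_0$ and $\Hn\res J_u$ are mutually singular. By Besicovitch's theorem there is $x\in B$ in the support of $\lambda_0$ with $\Hn(J_u\cap B_r(x))=o(\lambda_0(B_r(x)))$. Apply Theorem \ref{t:ccs} in $U:=B_r(x)$, and extend $v$ to $\R^n$. If $r$ is small, \eqref{e:box} shows that $\omega$ has density zero on a subset of $B\cap U$ of positive $\lambda$-measure. We discard the points which are not Lebesgue points of $v$. Egorov's theorem and inner regularity then give $K$.

(b) Let $B\subset J_u$. By rectifiability, in suitable coordinates there is a graph $\Gamma=\{y_n=\gamma(y')\}$, with $\gamma\in C^1(\R^{n-1})$, such that $\Hn(B\cap\Gamma)>0$. Choose $x\in B\cap\Gamma$ at which the $(n-1)$-density of $B\cap\Gamma$ is one and that of $J_u\setminus\Gamma$ is zero. For small $r$, the domains
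\[
D_r^\pm:=\{y:\ |y'-x'|<r,\ 0<\pm(y_n-\gamma(y'))<r\}
\]
are, after rescaling, uniformly bi-Lipschitz images of a cylinder. Theorem \ref{t:ccs} gives functions $v^\pm$, which we extend to $\R^n$, and sets $\omega^\pm\subset D_r^\pm$ with $P(\omega^\pm)=o(r^{n-1})$. Hence
\[
K:=\big(B\cap\Gamma\cap B_r(x)\big)\setminus(\partial^*\omega^+\cup\partial^*\omega^-)
\]
has positive measure for small $r$. The sets $\omega^\pm$ cannot have density one at a point of $\Gamma$, so they have density zero on $K$. We take $V:=(v^+,v^-,y_n-\gamma(y'))$.
\end{proof}

\section{Locality on Borel sets}\label{s:loc}

From here through Section \ref{s:proof}, $F$ is finite and satisfies (i)--(iii). By (i) and (iii), if $u=v$ a.e.\ in an open set $A$, then $F(u,\cdot)$ and $F(v,\cdot)$ agree on all Borel subsets of $A$.

\subsection{Removable perturbations}

Let $K\subset\Omega$ be compact. We call $\varphi\in X$ \emph{removable at $K$} if $\varphi=0$ $\Ln$-a.e.\ on $K$ and the following holds. For every $\eps>0$ and every open set $U$ with $K\subset U\subset\Omega$, there is $\varphi'\in X$ with compact support in $U$ such that
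\[
\varphi'=\varphi\ \text{ a.e.\ in a neighborhood of }K,\qquad\calE(\varphi',\Omega)<\eps .
\]
Sums and opposites of removable functions are removable.

\begin{lemma}\label{l:hump}
If $\varphi$ is removable at $K$, then $F(u+\varphi,K)=F(u,K)$ for every $u\in X$.
\end{lemma}
\begin{proof}
Set $U_0:=\Omega$. For $j\ge1$ choose inductively $\varphi_j\in X$, a compact set $K_j$ and an open set $U_j\subset\{\dist(\cdot,K)<1/j\}$ such that
\begin{gather*}
K\subset U_j\subset K_j\subset U_{j-1},\qquad\calE(\varphi_j,\Omega)\le2^{-j},\\
\varphi_j=\varphi\ \text{ in }U_j,\qquad\varphi_j=0\ \text{ outside }K_j .
\end{gather*}
The functions $\zeta_j:=\varphi_{2j}-\varphi_{2j+1}$ vanish outside the pairwise disjoint compact sets $K_{2j}\setminus U_{2j+1}$. By Lemma \ref{l:sum}, $z:=u+\sum_j\zeta_j\in X$. On the open set $S_j:=U_{2j-1}\setminus K_{2j+1}$ we have $z=u+\varphi_{2j}$. The open sets $\Omega\setminus K_{2j}$, $S_j$ and $U_{2j}$ cover $\Omega$, and therefore
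\[
F(u+\varphi_{2j},\Omega)\le F(u,\Omega\setminus K)+F(z,U_{2j-1}\setminus K)+F(u+\varphi,U_{2j}).
\]
Since $F(z,\cdot)$ is a finite measure, the second term on the right tends to zero. The third tends to $F(u+\varphi,K)$.

As $\varphi_j=0$ a.e.\ outside $U_{j-1}\setminus K$, we have $\varphi_j\to0$ in measure. If $\kappa=1$, then also $\varphi_j\to0$ in $L^1$ by \eqref{e:poinc0}. Now (ii) gives
\[
F(u,\Omega)\le F(u,\Omega\setminus K)+F(u+\varphi,K),
\]
that is, $F(u,K)\le F(u+\varphi,K)$. The reverse inequality follows by replacing $(u,\varphi)$ with $(u+\varphi,-\varphi)$.
\end{proof}

\begin{lemma}\label{l:removable}
A function $\varphi\in X$ is removable at the compact set $K\subset\Omega$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\Hn(K)=0$;
\item[(b)] $\varphi\in\Wp$, and each $x\in K$ is a Lebesgue point with $\tilde\varphi(x)=0$;
\item[(c)] $\varphi=0$ a.e.\ in $U_0\setminus\omega$, where $U_0\supset K$ is open and $\omega$ is a set of finite perimeter satisfying \eqref{e:unif}.
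\end{enumerate}
\end{lemma}
\begin{proof}
In all cases $\varphi=0$ a.e.\ on $K$, hence $e(\varphi)=0$ a.e.\ on $K$, and $\Hn(K\cap J_\varphi)=0$. So the finite measure $m:=\calE(\varphi,\cdot)+\kappa|E\varphi|$ vanishes on $K$. The second term is omitted if $\kappa=0$.

(a) There are finitely many non-overlapping closed dyadic cubes $Q_i$, with sides $\ell_i$, whose union $D$ contains $K$ in its interior. We can take $D$ in any prescribed neighborhood of $K$, and $\sum_i\ell_i^{n-1}$ as small as we like. Let $a:=\sum_ia_{Q_i}\one_{Q_i}$, where $a_{Q_i}$ is given by \eqref{e:poinc} for $\varphi$ if $\kappa=1$, and $a_{Q_i}:=0$ if $\kappa=0$. By \eqref{e:cut} and \eqref{e:poinc},
\[
\calE(\varphi\one_D-a,\Omega)\le Cm(D)+C\sum_i\ell_i^{n-1},
\]
which is arbitrarily small.

Keeping $D$ fixed, choose a second union of cubes $D'\subset D$ of the same kind. The function $a$ is bounded and piecewise rigid, so
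\[
\calE(a\one_{D'},\Omega)\le(1+2\|a\|_\infty)\Big(\Hn\Big(D'\cap\bigcup_i\partial Q_i\Big)+\Hn(\partial D')\Big).
\]
This too can be made arbitrarily small, since $\Hn(K)=0$. The function $\varphi':=\varphi\one_D-a+a\one_{D'}$ equals $\varphi$ in $D'$ and has the required properties.

(b) A $W^{1,p}(\R^n)$ function whose quasicontinuous representative vanishes on $K$ belongs to $W_0^{1,p}(\R^n\setminus K)$ \cite[Theorem 9.1.3]{AH}. Thus there are $\psi_j\in C_c^\infty(\R^n\setminus K;\R^n)$ converging to $\varphi$ in $W^{1,p}$. Fix $\eta\in C_c^\infty(U)$ equal to one near $K$, and take $\varphi':=\eta(\varphi-\psi_j)$ with $j$ large.

(c) Let $D_\ell$ be the union of the closed cubes of a grid of side $\ell$ which meet $K$. It is a neighborhood of $K$. For small $\ell$, each of these cubes $Q$ lies in $U\cap U_0$, and $\Ln(\omega\cap Q)\le\ell^n/2$ by \eqref{e:unif}. The trace of $\varphi$ vanishes $\Hn$-a.e.\ where that of $\one_\omega$ does. The trace inequality in $BV$ and the relative isoperimetric inequality give
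\[
\Hn(\partial Q\cap\{\tr\varphi\ne0\})\le CP(\omega,Q^\circ)+\frac C\ell\Ln(\omega\cap Q)\le CP(\omega,Q^\circ).
\]
If $\kappa=1$, then \eqref{e:poinc} yields $\int_{Q\setminus\omega}|a_Q|\,dx\le C\ell|E\varphi|(Q^\circ)$. Since $a_Q$ is affine and $Q\setminus\omega$ fills at least half of $Q$, it follows that $\sup_Q|a_Q|\le C\ell^{1-n}|E\varphi|(Q^\circ)$. Using \eqref{e:poinc} again, we get $\int_{\partial Q}|\tr\varphi|\,d\Hn\le C|E\varphi|(Q^\circ)$. Summing \eqref{e:cut} over the cubes,
\[
\calE(\varphi\one_{D_\ell},\Omega)\le Cm(D_\ell)+CP(\omega,D_\ell).
\]
As $\ell\to0$, the right-hand side tends to $Cm(K)+CP(\omega,K)$. This is zero, because $\omega$ has density zero on $K$.
\end{proof}

\subsection{Proof of Theorem \ref{t:local}}

\begin{proof}
Lemmata \ref{l:hump} and \ref{l:removable}(a), together with inner regularity, show that
\begin{equation}\label{e:null}
F(u,N)=F(v,N)\qquad\text{for all $u,v\in X$, if }\Hn(N)=0 .
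\end{equation}
We may therefore remove an $\Hn$-negligible set from $B$. In this way we can assume that $\varphi:=v-u$ has approximate limit $0$ at every point of $B$, and that $\lambda:=(F(u,\cdot)+F(v,\cdot))\res B$ is diffuse. In particular, $B\cap J_\varphi=\emptyset$.

Apply Proposition \ref{p:lusin}(a) to $\varphi$ and $\lambda$. Let $K$ be one of the resulting sets and $w$ the corresponding Sobolev function, and let $K'\subset K\cap B$ be compact. Then $\tilde w=\tilde\varphi=0$ on $K'$. By Lemma \ref{l:removable}(b) and (c), both $w$ and $\varphi-w$ are removable at $K'$. Hence so is $\varphi$, and Lemma \ref{l:hump} gives $F(u,K')=F(v,K')$. By inner regularity, the two measures agree on all Borel subsets of $K\cap B$. Countably many such sets cover $\lambda$-almost all of $B$, and the proof is complete.
\end{proof}

\section{Integral representation}\label{s:rep}

\subsection{Preliminaries}

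For a finite measure $\lambda$, we denote by $dF(u,\cdot)/d\lambda$ the density of the part of $F(u,\cdot)$ which is absolutely continuous with respect to $\lambda$. At $\lambda$-a.e.\ $x$ it is the limit of the ratio of the two measures on open, or closed, balls centered at $x$. We write $B_r$ for $B_r(x)$ when the center is clear.

Given a ball $B_r$ and $\theta\in(0,1/5)$, we use the open annuli
\[
T:=B_r\setminus\ol B_{(1-4\theta)r},\qquad S:=B_r\setminus\ol B_{(1-3\theta)r}.
\]
We also fix cut-off functions $\chi\in C_c^\infty(B_r;[0,1])$ and $\chi'\in C_c^\infty(T;[0,1])$ with
\begin{equation}\label{e:chi}
\chi=1\ \text{ in }B_{(1-2\theta)r},\qquad\chi'=\chi\ \text{ in }S,\qquad|\nabla\chi|+|\nabla\chi'|\le\frac C{\theta r}.
\end{equation}

The next lemma takes the place of the comparison with Dirichlet problems in \cite{BFM,BFLM}. No assumption is made on the value of $F$ in the transition layer $S$.

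\begin{lemma}\label{l:replace}
Let $u\in X$, let $\lambda$ be a finite measure on $\Omega$, and let $Y\in\calB(\Omega)$ and $t>0$. Assume that for every $x\in Y$ and $\delta>0$ there are $r\in(0,\delta)$ with $\ol B_r(x)\subset\Omega$, $\theta\in(0,1/5)$, and $\varphi,\zeta\in X$ such that:
\begin{enumerate}
\item[(a)] $\varphi$ has compact support in $B_r$, $\zeta$ has compact support in $T$, and $\varphi=\zeta$ in $S$;
\item[(b)] $\lambda(\ol T)+\calE(\zeta,\Omega)+\|\varphi\|_{L^1(\Omega)}\le\delta\,\lambda(\ol B_r)$;
\item[(c)] $F(u+\varphi,B_r\setminus S)\le F(u,B_r)-t\,\lambda(\ol B_r)$.
\end{enumerate}
Then $\lambda(Y)=0$.
\end{lemma}
\begin{proof}
Suppose that $m:=\lambda(Y)>0$, and set $\delta_j:=2^{-j-1}m/\lambda(\Omega)$ for $j\ge1$. We construct inductively pairwise disjoint compact sets $T_j\subset\Omega$ with $\lambda(T_j)\le2^{-j-1}m$.

Given $T_1,\dots,T_{j-1}$, the set $Y_j:=Y\setminus\bigcup_{i<j}T_i$ has measure at least $m/2$. Consider the closed balls provided by the hypothesis with $\delta\le\delta_j$ which do not meet $\bigcup_{i<j}T_i$. They form a fine cover of $Y_j$. By the Vitali--Besicovitch theorem \cite[Theorem 2.19]{AFP}, finitely many pairwise disjoint ones have total $\lambda$-measure at least $m/4$. Let $\varphi_j$ and $\zeta_j$ be the sums of the corresponding functions $\varphi$ and $\zeta$. Let $T_j$ and $S_j$ be the unions of the corresponding annuli $\ol T$ and $S$. By (b),
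\[
\lambda(T_j)+\calE(\zeta_j,\Omega)+\|\varphi_j\|_{L^1(\Omega)}\le2^{-j-1}m,
\]
which completes the inductive step. By (a) and (c),
\begin{equation}\label{e:gain}
F(u+\varphi_j,\Omega)\le F(u,\Omega)-\frac{tm}4+F(u+\varphi_j,S_j).
\end{equation}

Lemma \ref{l:sum} gives $z:=u+\sum_j\zeta_j\in X$. The open sets $S_j\subset T_j$ are pairwise disjoint, and $z=u+\varphi_j$ in $S_j$. Consequently
\[
\sum_jF(u+\varphi_j,S_j)\le F(z,\Omega)<\infty .
\]
Hence the last term in \eqref{e:gain} tends to zero. Since $\varphi_j\to0$ in $L^1$, this contradicts (ii).
\end{proof}

We also need a standard estimate for Sobolev functions.

\begin{lemma}\label{l:dyadic}
Let $\beta>n-p$, and let $x$ be a Lebesgue point of $v\in\Wp$. If $\int_{B_\rho(x)}|\nabla v|^p\,dy\le M(\rho/r)^\beta$ for all $\rho\in(0,r]$, then
\[
r^{-p}\int_{B_r(x)}|v-\tilde v(x)|^p\,dy\le C(n,p,\beta)\,M .
\]
\end{lemma}
\begin{proof}
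Let $v_j$ be the mean of $v$ on $B_{2^{-j}r}(x)$. Poincar\'e's inequality gives $|v_j-v_{j+1}|^p\le CMr^{p-n}2^{-j(\beta+p-n)}$. Summing the geometric series, we obtain $|v_0-\tilde v(x)|^p\le CMr^{p-n}$. It remains to apply Poincar\'e's inequality in $B_r(x)$.
\end{proof}

\subsection{The volume term}

We define
\begin{equation}\label{e:f}
f(x,y,\xi):=\sup_{k\ge1}\ \inf\ \frac{F(w,\ol B_r(x))}{\Ln(B_r)} .
\end{equation}
The infimum is taken over all $r\in(0,1/k)$ with $\ol B_r(x)\subset\Omega$, and all $w\in C^1(\R^n;\R^n)$ such that
\[
\frac{|w(x)-y|}r+\max_{\ol B_r(x)}|\nabla w-\xi|<\frac1k .
\]
For fixed $r$ and $w$, these constraints define an open set of points $(x,y,\xi)$, and $x\mapsto F(w,\ol B_r(x))$ is upper semicontinuous. Each infimum is therefore upper semicontinuous, and $f$ is Borel.

\begin{lemma}\label{l:vol}
For every $u\in X$ we have $\dfrac{dF(u,\cdot)}{d\Ln}=f(x,u,\nabla u)$ a.e.\ in $\Omega$.
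\end{lemma}
\begin{proof}
Sobolev functions agree with $C^1$ functions outside sets of arbitrarily small measure \cite{EG}. By Proposition \ref{p:lusin}(a) with $\lambda=\Ln\res\Omega$, almost all of $\Omega$ is thus covered by countably many sets $\{u=v\}$ with $v\in C^1(\R^n;\R^n)$. At the density points of such a set, $u-v$ has approximate limit $0$ and $\nabla u=\nabla v$. By Theorem \ref{t:local} we may assume that $u\in C^1(\R^n;\R^n)$.

Write $D(x)$ for the density. For each $k$, the function $u$ is itself a competitor in \eqref{e:f} when $r$ is small. Hence $f(x,u(x),\nabla u(x))\le D(x)$ a.e.

For the converse, fix $t>0$. Let $Y$ be the set of points where $D$ exists as a finite limit and $f(x,u(x),\nabla u(x))<D(x)-2t$. Given $x\in Y$ and $\delta>0$, fix $\theta$ with $1-(1-4\theta)^n\le\delta/2$. For each $k$ there is a competitor $(r,w)$ such that
\[
F(w,\ol B_r)<(D(x)-2t)\Ln(B_r).
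\]
For large $k$ the right-hand side is at most $F(u,B_r)-t\Ln(B_r)$. Moreover,
\[
\eps:=\max_{\ol B_r}\big(|\nabla w-\nabla u|+|w-u|/r\big)\to0\qquad\text{as }k\to\infty .
\]
Set $\varphi:=\chi(w-u)$ and $\zeta:=\chi'(w-u)$. Then $u+\varphi=w$ in a neighborhood of $B_r\setminus S$, and
\[
\calE(\zeta,\Omega)+\|\varphi\|_{L^1}\le C\big((\eps/\theta)^p+\eps r\big)r^n .
\]
For large $k$ all hypotheses of Lemma \ref{l:replace} hold with $\lambda=\Ln\res\Omega$. Hence $\Ln(Y)=0$ for every $t>0$.
\end{proof}

\subsection{The surface term}

Given $(x,a,b,\nu)\in\Omega\times\R^n\times\R^n\times S^{n-1}$, a radius $r$ and a triple $V=(v^+,v^-,\psi)$, we set
\begin{multline*}
d_r(V):=\frac{|\psi(x)|}r+\max_{\ol B_r(x)}|\nabla\psi-\nu|\\
+r^{1-n}\int_{B_r(x)}\Big(|\nabla v^+|^p+|\nabla v^-|^p+\frac{|v^+-a|^p+|v^--b|^p}{r^p}\Big)dy .
\end{multline*}
With $\alpha_{n-1}$ the volume of the unit ball of $\R^{n-1}$, we define
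\begin{equation}\label{e:g}
g(x,a,b,\nu):=\sup_{k\ge1}\ \inf\Big\{\frac{F(w_V,\ol B_r(x))}{\alpha_{n-1}r^{n-1}}:\ r<\frac1k,\ \ol B_r(x)\subset\Omega,\ d_r(V)<\frac1k\Big\}.
\end{equation}
As in the case of $f$, the function $g$ is Borel. Replacing $V$ by $(v^-,v^+,-\psi)$ shows that $g(x,a,b,\nu)=g(x,b,a,-\nu)$.

\begin{lemma}\label{l:layer}
Let $r\le1$, $\ol B_r(x)\subset\Omega$, $\theta\in(0,1/5)$ and $d_r(V)\le\theta$. Then
\begin{align*}
\Hn(\Gamma_V\cap\ol T)&\le C\theta r^{n-1},\\
\calE(w_V,T)&\le C\big(\theta(1+|a-b|)+r^{1-1/p}\big)r^{n-1},\\
\|w_V\|_{L^1(B_r)}&\le C(1+|a|+|b|)r^n,
\end{align*}
where $C$ depends only on $n$ and $p$.
\end{lemma}
\begin{proof}
For $y,z\in\Gamma_V\cap\ol B_r$ we have $|\nu\cdot(y-z)|\le\theta|y-z|$ and $|\nu\cdot(y-x)|\le\theta r$. So $\Gamma_V\cap\ol T$ is the graph of a $1$-Lipschitz function over a subset of an $(n-1)$-dimensional annulus with radii $(1-5\theta)r$ and $r$. This proves the first estimate.

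H\"older's inequality gives
\[
\int_{B_r}\big(|\nabla v^+|+|v^+-a|/r\big)\,dy\le Cr^{n-1/p},
\]
and the same holds for $v^-$ and $b$. The third estimate follows.

Apply the Gauss--Green formula to the field $|v^+-a|\nu$ in $B_r\cap\{\psi>0\}$. Since $\nu\cdot\nabla\psi\ge|\nabla\psi|/2$, the trace inequality in $B_r$ yields
\[
\frac12\int_{\Gamma_V\cap B_r}|\tilde v^+-a|\,d\Hn\le\int_{B_r}|\nabla v^+|\,dy+\int_{\partial B_r}|\tilde v^+-a|\,d\Hn\le Cr^{n-1/p}.
\]
The same bound holds for $\tilde v^--b$. The second estimate now follows from the first one, from $|[w_V]|\le|a-b|+|\tilde v^+-a|+|\tilde v^--b|$, and from $\int_{B_r}|e(w_V)|^p\,dy\le\theta r^{n-1}$.
\end{proof}

\begin{lemma}\label{l:surf}
For every $u\in X$ we have $\dfrac{dF(u,\cdot)}{d(\Hn\res J_u)}=g(x,u^+,u^-,\nu_u)$ $\Hn$-a.e.\ on $J_u$.
\end{lemma}
\begin{proof}
Let $V_0=(v_0^+,v_0^-,\psi_0)$ be a triple and set $\lambda:=\Hn\res(\Gamma_{V_0}\cap\Omega)$. By Proposition \ref{p:lusin}(b), Theorem \ref{t:local} and the symmetry of $g$, it suffices to prove that, for $u=w_{V_0}$ and $\lambda$-a.e.\ $x$,
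\[
D(x):=\frac{dF(u,\cdot)}{d\lambda}(x)=g(x,a,b,\nu),
\]
where $a:=\tilde v_0^+(x)$, $b:=\tilde v_0^-(x)$ and $\nu:=\nabla\psi_0(x)/|\nabla\psi_0(x)|$.

We consider only points $x\in\Gamma_{V_0}\cap\Omega$ at which $D$ exists as a finite limit, which are Lebesgue points of $v_0^\pm$, and where $\int_{B_r}|\nabla v_0^\pm|^p\,dy=o(r^{n-1})$. These conditions hold $\lambda$-a.e. Note that $\lambda(B_r)$ and $\lambda(\ol B_r)$ are both asymptotic to $\alpha_{n-1}r^{n-1}$. Once $x$ is fixed, we multiply $\psi_0$ by a positive constant so that $\nabla\psi_0(x)=\nu$. This does not change $u$. Lemma \ref{l:dyadic} with $\beta=n-1$ gives $d_r(V_0)\to0$ as $r\to0$. So $V_0$ is a competitor in \eqref{e:g} for small $r$, and $g(x,a,b,\nu)\le D(x)$.

For the converse, fix $t>0$ and let $Y$ be the set of such points with $g(x,a,b,\nu)<D(x)-2t$. Fix $x\in Y$, $\delta>0$ and $\theta\in(0,1/5)$. For each large $k$ there is a competitor $(r,V)$ such that
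\begin{equation}\label{e:surfgain}
F(w_V,\ol B_r)\le F(u,B_r)-t\lambda(\ol B_r).
\end{equation}
We interpolate all three components, setting
\[
V_1:=V_0+\chi(V-V_0),\qquad V_2:=V_0+\chi'(V-V_0).
\]
Let $\eps:=d_r(V)+d_r(V_0)$, which tends to zero as $k\to\infty$. We have $|\psi-\psi_0|\le\eps r$ in $B_r$, and \eqref{e:chi} gives $d_r(V_i)\le C\theta^{-p}\eps$. Hence, for large $k$, we have $d_r(V_i)\le\theta$ for $i=0,1,2$. In particular $V_1$ and $V_2$ are triples, since they coincide with $V_0$ outside $B_r$.

Set $\varphi:=w_{V_1}-u$ and $\zeta:=w_{V_2}-u$. Condition (a) of Lemma \ref{l:replace} holds by \eqref{e:chi}. Condition (c) follows from \eqref{e:surfgain}, because $u+\varphi=w_V$ in a neighborhood of $B_r\setminus S$. Lemma \ref{l:layer}, applied to $V_0$, $V_1$ and $V_2$, gives
\[
\lambda(\ol T)+\calE(\zeta,\Omega)+\|\varphi\|_{L^1}\le C(1+|a|+|b|)\big(\theta+r^{1-1/p}\big)r^{n-1}.
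\]
Choosing first $\theta$ small and then $k$ large, we obtain (b). Hence $\lambda(Y)=0$ for every $t>0$.
\end{proof}

\subsection{The term of order zero}

This subsection is needed only for Theorem \ref{t:structure}(b) with $\mu\neq0$. Let $\mu$ be a finite diffuse measure on $\Omega$, singular with respect to $\Ln$. For $\mu$-a.e.\ $x$ we have
\begin{equation}\label{e:mu}
r^n\le\mu(B_r(x))\le C(x)\,r^{n-1}\qquad\text{for all small }r .
\end{equation}
Fix $\beta$ with $\max\{0,n-p\}<\beta<n-1$, and set $L:=2^{2n+2}$. For an integer $k\ge2$, we call a rational number $r>0$ \emph{$k$-good at $x$} if $\ol B_r(x)\subset\Omega$, $\mu(B_r)>0$ and
\begin{equation}\label{e:good}
\mu(B_\rho)\le L\Big(\frac\rho r\Big)^\beta\mu(B_r)\ \text{ for }0<\rho\le r,\qquad\mu(\ol T)\le\frac Lk\,\mu(B_r).
\end{equation}
Here $T$ is the annulus corresponding to $\theta:=1/(8k)$.

\begin{lemma}\label{l:good}
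If \eqref{e:mu} holds at $x$, then for each $k\ge2$ there are arbitrarily small $k$-good radii at $x$.
\end{lemma}
\begin{proof}
The quotient $\mu(B_\rho)/\rho^\beta$ is positive and tends to zero as $\rho\to0$. Maximizing it over small dyadic radii, we find arbitrarily small dyadic radii $R=R_0$ such that
\begin{equation}\label{e:record}
\mu(B_{2^{-j}R})\le2^{-j\beta}\mu(B_R)\qquad\text{for all integers }j\ge0 .
\end{equation}
We replace $R$ by $2R$ as long as $\mu(B_{2R})>2^{n+1}\mu(B_R)$. This preserves \eqref{e:record}. Every radius reached in this way satisfies
\[
\mu(\Omega)\ge(R/R_0)^{n+1}\mu(B_{R_0})\ge R^{n+1}/R_0 .
\]
So the process stops at a radius $R$ with $\mu(B_{2R})\le2^{n+1}\mu(B_R)$, and $R\to0$ as $R_0\to0$.

Let $r_i:=(1+i/k)R$. The annuli $\ol B_{r_i}\setminus B_{r_{i-1}}$, $1\le i\le k-1$, lie in $B_{2R}$, and no point belongs to more than two of them. One of them therefore has measure at most $2^{n+3}\mu(B_R)/k$. For the corresponding $r:=r_i$ it contains $\ol T$, which gives the second condition in \eqref{e:good}. The first follows from \eqref{e:record} and $R\le r\le2R$, with constant $4^\beta\le L$.
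\end{proof}

We define
\begin{equation}\label{e:hdef}
h:=\liminf_{k\to\infty}h_k,\qquad h_k(x,y):=\sup_{j\ge1}\ \inf\ \frac{F(w,\ol B_r(x))}{\mu(B_r(x))} .
\end{equation}
The infimum is taken over all $r<1/j$ which are $k$-good at $x$, and all $w\in\Wp$ such that
\begin{equation}\label{e:hcomp}
\int_{B_r(x)}\big(|\nabla w|^p+r^{-p}|w-y|^p\big)\,dz<k^{-p-1}\mu(B_r(x)).
\end{equation}
For fixed $r$, the points at which $r$ is $k$-good form a Borel set. Since $x\mapsto\mu(B_r(x))$ is lower semicontinuous, the infimum over $w$ is upper semicontinuous in $(x,y)$ for $x$ in this set. As $r$ is rational, $h$ is Borel.

\begin{lemma}\label{l:zero}
For every $v\in\Wp$ we have $\dfrac{dF(v,\cdot)}{d\mu}=h(x,\tilde v)$ $\mu$-a.e.
\end{lemma}
\begin{proof}
We consider Lebesgue points $x$ of $v$ at which \eqref{e:mu} holds, the density $D(x)$ exists as a finite limit, and $\int_{B_r}|\nabla v|^p\,dz=o(\mu(B_r))$. These conditions hold $\mu$-a.e. By \eqref{e:good} and Lemma \ref{l:dyadic}, $w=v$ satisfies \eqref{e:hcomp} with $y=\tilde v(x)$ for all small $k$-good $r$. For such $r$ we also have $\mu(\ol B_r)\le(1+L/k)\mu(B_r)$. Lemma \ref{l:good} then gives $h_k(x,\tilde v(x))\le(1+L/k)D(x)$, and so $h(x,\tilde v(x))\le D(x)$.

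Let $t>0$, and let $Y$ be the set of such points with $h(x,\tilde v(x))<D(x)-3t$. For $x\in Y$ there are arbitrarily large $k\ge L$, and for each of them competitors $(r,w)$ with $r$ arbitrarily small, such that
\[
F(w,\ol B_r)\le F(v,B_r)-2t\mu(B_r)\le F(v,B_r)-t\mu(\ol B_r).
\]
Take $\theta:=1/(8k)$, $\varphi:=\chi(w-v)$ and $\zeta:=\chi'(w-v)$. Both $w$ and $v$ satisfy \eqref{e:hcomp}, and $r^n\le\mu(B_r)$. Using \eqref{e:chi}, \eqref{e:good} and H\"older's inequality, we obtain
\[
\mu(\ol T)+\calE(\zeta,\Omega)+\|\varphi\|_{L^1}\le C\Big(\frac1k+r\Big)\mu(B_r).
\]
Lemma \ref{l:replace} gives $\mu(Y)=0$.
\end{proof}

\subsection{Proof of Theorems \ref{t:main} and \ref{t:structure}}\label{s:proof}

The densities in Lemmata \ref{l:vol}, \ref{l:surf} and \ref{l:zero} are finite almost everywhere. We may therefore redefine $f$, $g$ and $h$ to be zero wherever they are infinite.

\begin{proof}[Proof of Theorem \ref{t:structure}]
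(a) Choose an $\Hn$-negligible Borel set $N$ for which $F(0,N)$ is maximal, and set $\sigma:=F(0,\cdot)\res N$. By \eqref{e:null}, for every $u\in X$ we have $F(u,\cdot)\res N=\sigma$, and $F(u,\cdot)\res(\Omega\setminus N)$ is diffuse. The restriction of the latter measure to $J_u$ is thus absolutely continuous with respect to $\Hn\res J_u$. Let $R(u,\cdot)$ be the singular part, with respect to $\Ln$, of $F(u,\cdot)\res(\Omega\setminus(N\cup J_u))$. Lemmata \ref{l:vol} and \ref{l:surf} give
\begin{equation}\label{e:R}
F(u,B)=I_{f,g}(u,B)+\sigma(B)+R(u,B).
\end{equation}
By Proposition \ref{p:lusin}(a) with $\lambda=R(u,\cdot)$, this measure is concentrated on $C_u$. By Theorem \ref{t:local},
\begin{equation}\label{e:Rloc}
R(u,B)=R(v,B)\qquad\text{if }B\subset C_u\cap C_v\text{ and }\tilde u=\tilde v\text{ on }B .
\end{equation}

Let $\Lambda_u$ be the image of $R(u,\cdot)$ under the map $x\mapsto(x,\tilde u(x))$. Let $\Lambda$ be the least upper bound of the measures $\Lambda_u$, that is,
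\[
\Lambda(H):=\sup\sum_i\Lambda_{u_i}(H_i),
\]
where the supremum is over all finite Borel partitions $(H_i)$ of $H$ and all $u_i\in X$. This is a Borel measure. Let $H$ be a Borel subset of $G_u$, and let $v\in X$. On the set $B':=\{x\in C_v:(x,\tilde v(x))\in H\}$ we have $\tilde u=\tilde v$. By \eqref{e:Rloc},
\[
\Lambda_v(H)=R(v,B')=R(u,B')\le\Lambda_u(H).
\]
Hence $\Lambda=\Lambda_u$ on Borel subsets of $G_u$. This means that $\Lambda(G_u\cap(B\times\R^n))=R(u,B)$, so \eqref{e:R} is \eqref{e:structure}.

(b) Sobolev functions have $\Hn$-negligible jump set, so \eqref{e:h} implies $F(v,\cdot)\ll\Ln+\mu$ for all $v\in\Wp$. Conversely, assume this absolute continuity. Taking $v=0$ gives $\sigma=0$. For $v\in\Wp$ we have $R(v,\cdot)\ll\mu$, and Lemma \ref{l:zero} gives $R(v,\cdot)=h(x,\tilde v)\,\mu$.

Now let $u\in X$, and apply Proposition \ref{p:lusin}(a) with $\lambda:=R(u,\cdot)+\mu$. On each of the resulting sets $K$, \eqref{e:Rloc} gives
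\[
R(u,\cdot)\res K=R(v,\cdot)\res K=h(x,\tilde u)\,\mu\res K .
\]
These sets cover $\lambda$-almost all of $\Omega\setminus J_u$, and \eqref{e:h} follows from \eqref{e:R}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
This is Theorem \ref{t:structure}(b) with $\mu=0$.
\end{proof}

\subsection{Optimality}

We show that the measure $\Lambda$ in \eqref{e:structure} cannot in general be replaced by an integral with respect to a fixed finite measure on $\Omega$.

\begin{proposition}\label{p:example}
Let $\Omega=(-1,1)^n$. There is a functional $F$ satisfying (i) and (iii), such that $F(\cdot,A)$ is lower semicontinuous for every open $A$ and $F(u,\Omega)\le C(1+\calE(u,\Omega))$, with the following property. For uncountably many $t$ there is a constant function $u_t$ with
\[
F(u_t,\cdot)=\Hn\res(\Omega\cap\{x_n=t\}).
\]
In particular, $\sigma=0$, and no $\sigma$-finite measure dominates all the measures $F(u_t,\cdot)$.
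\end{proposition}
\begin{proof}
\emph{Step 1: a subset of the plane.} Let $q:=1-1/p$, and fix $\tau>0$ with $(3\tau)^q\le10^{-3}$. For every finite (possibly empty) or infinite sequence $s$ of signs $\pm1$, set
\[
y_s:=\sum_is_i10^{-i},\qquad t_s:=\sum_is_i\tau^i .
\]
The numbers $t_s$ are distinct. If $s$ has finite length $k$, its \emph{children} $s+$ and $s-$ are obtained by appending one sign. In this case we set
\begin{gather*}
N_s:=\{y:|y-y_s|<3\cdot10^{-k-1}\},\qquad N_s':=\{y:|y-y_s|\le2\cdot10^{-k-1}\},\\
O_s:=N_s\setminus(N'_{s+}\cup N'_{s-}).
\end{gather*}
If $s$ is infinite we set $O_s:=\{y_s\}$. The set $H:=\bigcup_s\{t_s\}\times O_s$ is Borel.

If $s$ has length $k$ and $s'$ is a proper extension of $s$, then $O_{s'}$ lies within distance $1.3\cdot10^{-k-1}$ of $y_s$. Now let $s\ne s'$ be arbitrary, and let $k$ be the length of their longest common initial segment. Then $|t_s-t_{s'}|\le3\tau^{k+1}$. Unless one of them is a child of the other, the preceding observation gives
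\begin{equation}\label{e:sep}
\dist(O_s,O_{s'})\ge10^{-k-3}\ge(3\tau^{k+1})^q\ge|t_s-t_{s'}|^q .
\end{equation}

\emph{Step 2: a functional in one variable.} For scalar $w\in SBV^p(-1,1)$, taken continuous outside $J_w$, let
\begin{gather*}
Z_w:=\{t\notin J_w:(t,w(t))\in H\},\\
F_1(w,B):=\int_B|w'|^p\,dt+\#\big(B\cap(J_w\cup Z_w)\big).
\end{gather*}
Among any three distinct sequences there are two of which neither is a child of the other. By \eqref{e:sep} and H\"older's inequality, $\int|w'|^p\,dt\ge1$ on each interval which contains three points of $Z_w$ and no jump. Hence
\begin{equation}\label{e:count}
\#Z_w\le2(1+\#J_w)+3\int_{-1}^1|w'|^p\,dt .
\end{equation}

We claim that $F_1(\cdot,A)$ is lower semicontinuous for convergence in measure when $A$ is open. Let $w_j\to w$ with $F_1(w_j,A)\le M^p$. Passing to a subsequence which realizes the lower limit, and then to a further one, we may assume that the sets $J_{w_j}\cap A$ converge to a finite set $P$, with $\#P\le\#(J_{w_j}\cap A)$. Locally in $A\setminus P$, we then have $w_j\to w$ uniformly and weakly in $W^{1,p}$. The integral term is lower semicontinuous, $J_w\cap A\subset P$, and the points of $P$ contribute at most $\#P$ to $F_1(w,A)$. Since $Z_w$ is finite, it remains to show that every neighborhood of a point $t_s\in(Z_w\cap A)\setminus P$ meets $Z_{w_j}$ for large $j$.

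If $s$ is finite, this holds because $O_s$ is open. If $s$ is infinite, let $c$ be its initial segment of length $k$. Take $k$ so large that $M10^{-3(k+1)}<10^{-k-2}$, and that $[t_s-3\tau^{k+1},t_s+3\tau^{k+1}]$ lies in the given neighborhood and in $A\setminus P$. By H\"older's inequality,
\[
|w(t_c)-y_c|\le M10^{-3(k+1)}+|y_s-y_c|<3\cdot10^{-k-1}.
\]
So $w_j(t_c)\in N_c$ for large $j$. Fix such a $j$, for which also $w_j$ has no jump in the above interval.

Suppose that $w_j(t_d)\in N_d$, where $d$ has length $l\ge k$ and extends $c$. If $w_j(t_d)\in O_d$, then $t_d\in Z_{w_j}$ and we are done. Otherwise $w_j(t_d)\in N'_{d'}$ for a child $d'$ of $d$. Since
\[
|w_j(t_{d'})-w_j(t_d)|\le M10^{-3(l+1)}<10^{-l-2},
\]
we get $w_j(t_{d'})\in N_{d'}$, and we repeat the argument with $d'$. If this never stops, it produces an infinite sequence $d$ extending $c$. By continuity $w_j(t_d)=y_d$, so again $t_d\in Z_{w_j}$. The claim is proved.

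\emph{Step 3: slicing.} For $u\in X$ define
\[
F(u,B):=\int_{(-1,1)^{n-1}}F_1\big(u_n(x',\cdot),\{t:(x',t)\in B\}\big)\,dx' .
\]
By the slicing theorems \cite{ACD,DM13}, almost every slice $u_n(x',\cdot)$ belongs to $SBV^p(-1,1)$. The integrand is measurable: outside a negligible set of points $x'$, the counting term is the cardinality of the sections of a Borel set. The slicing theorems and \eqref{e:count} give $F(u,\Omega)\le C(1+\calE(u,\Omega))$. Properties (i) and (iii) are clear.

If $u_j\to u$ in measure, then along a subsequence almost all slices converge in measure. Lower semicontinuity on open sets therefore follows from Step 2 and Fatou's lemma. Finally, let $s$ be infinite and $u\equiv y_se_n$. By \eqref{e:sep}, each slice $w$ of $u$ has $Z_w=\{t_s\}$. Hence $F(u,\cdot)=\Hn\res(\Omega\cap\{x_n=t_s\})$.
\end{proof}

\begin{remark}\label{r:infinite}
\upshape Theorem \ref{t:main} fails if $F$ may take the value $+\infty$. Let $W_u$ be the complement in $\Omega$ of the largest open set on which $u$ is locally $1$-Lipschitz. Set $F(u,B):=+\infty$ if $(\Ln+\Hn\res J_u)(B\cap W_u)>0$, and $F(u,B):=0$ otherwise. Properties (i), (iii) and \eqref{e:ac} are clear.

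Suppose that $A$ is open and $F(u,A)=0$. Then $\Hn(J_u\cap A)=0$, so $u\in W^{1,p}_{\rm loc}(A;\R^n)$ by Theorem \ref{t:ccs}. Moreover, $\nabla u$ has operator norm at most one a.e.\ in $A$. Thus $F(u,A)=0$ exactly when $u$ is locally $1$-Lipschitz in $A$, and (ii) follows.

Now let $K\subset\Omega$ be compact and nowhere dense, with $\Ln(K)>0$, and let $v:=2\,\dist(\cdot,K)e_1$. Then $v=0$ and $\nabla v=0$ a.e.\ on $K$. However, $W_v=\Omega$, so that $F(v,K)=+\infty$, while $F(0,K)=0$.
\end{remark}

\begin{remark}
\upshape Under \eqref{e:growth}, the densities can also be computed from asymptotic Dirichlet problems \cite{CFI,CFS}. We do not claim that those formulas remain valid under (i)--(iii) alone. The restriction $p>1$ enters through Theorem \ref{t:ccs} and the use of Lemma \ref{l:dyadic}, and the case $p=1$ is not treated here.
\end{remark}

\end{document}
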